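# A short proof of the stationary law of a fluid queue driven by local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantopoulos, Kyprianou, Salminen and Sirviö found the stationary law of a queue fed by the local time of a reflected, spectrally one-sided Lévy process. Their proof obtains the decay rate from fluctuation theory, including the Wiener–Hopf factorisation, and the prefactor from a distributional Little's law. We observe that, by Fubini's theorem, these two computations are equivalent, and that in each case one of them follows from optional stopping. This gives a short proof that needs neither tool. It also gives the laws of the observed busy and idle periods without scale functions.

## 1. The theorem

Let $(Y_t)_{t\in\mathbb R}$ be a càdlàg Lévy process with $Y_0=0$ and non-monotone paths, of one of two types.

**(i)** $Y$ has no positive jumps, and $\psi(\lambda)=\log Ee^{\lambda Y_1}$ satisfies $-\infty\le\psi'(0+)<0$ and $\psi(1)>0$.

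**(ii)** $Y$ has no negative jumps, and $\psi(\lambda)=\log Ee^{-\lambda Y_1}$ satisfies $0<\psi'(0+)<1$. If $Y$ has bounded variation, its drift satisfies $d<-1$.

Write $\Phi(q)$ for the largest root of $\psi(\lambda)=q$. Let $X_t=Y_t-\inf_{s\le t}Y_s$ be the stationary reflection of $Y$, and let $L$ be its local time at $0$. This is a stationary, locally finite random measure whose support is the closure of $\{t:X_t=0\}$. It is the measure used in [3]:

- In case (i), $L$ is continuous if $Y$ has unbounded variation. Otherwise the zeros of $X$ are discrete and carry i.i.d. exponential masses independent of $Y$. The scale is fixed by $EL(0,1]=\Phi(0)$, which lies in $(0,1)$ by convexity of $\psi$. Step 1 below confirms that this is the normalisation of [3].
- In case (ii), $L(s,t]=\inf_{u\le s}Y_u-\inf_{u\le t}Y_u$.

We use the basic regeneration property of local time, which is part of the set-up in [3, §2]; see [1, Ch. IV]. Stopping times refer to the usual filtration of the increments of $Y$.

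> **(R)** If $\rho$ is a finite stopping time with $X_\rho=0$, then $x\mapsto\inf\{t\ge0:L[\rho,\rho+t]>x\}$ is a subordinator starting at $0$. It is independent of $\rho$, and its law does not depend on $\rho$.

The queue content is
$$Q_t=\sup_{s\le t}\{L(s,t]-(t-s)\}=\sup_{s\le t}\{L[s,t]-(t-s)\}.$$

The symbol $P_0$ denotes conditioning on $X_0=0$. This event is usually null, so the conditioning is understood in the Palm sense, as an average over zeros:
$$P_0(Q_0>a)=\frac{1}{EK[0,1]}\;E\int_{[0,1]}\mathbf 1\{Q_t>a\}\,K(dt).$$
Here $K=L$ if $L$ is continuous, and $K$ is the counting measure of the zeros otherwise. In the discrete case one must use the counting measure: weighting by $L$ would size-bias the mass at the origin, which conditioning on $X_0=0$ does not do.

**Theorem** ([3, Theorem 3]). *For all $a\ge0$,*
$$P_0(Q_0>a)=e^{-\theta a},\qquad P(Q_0>a)=\mu e^{-\theta a},$$
*where $\mu=EL(0,1]$, and*

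- *in case (i), $\mu=\Phi(0)$ and $\theta=\psi(1)$;*
- *in case (ii), $\mu=\psi'(0+)$ and $\theta$ is the positive solution of $\psi(\theta)=\theta$.*

The solution in case (ii) exists and is unique, because $\psi(\lambda)/\lambda$ increases strictly from $\psi'(0+)<1$ to $|d|>1$ or to $\infty$.

## 2. Previous work and what is new

Mannersalo, Norros and Salminen [6] introduced the model for reflected Brownian motion. Diffusion local times are treated in [7, 5]. Sirviö [8] treated the inverse of a general subordinator, without specifying an underlying Markov process; I rely on the accounts of that report in [2, 3]. The theorem above is due to [3], and I know of no simpler proof of it in the literature. The sequel [2] studies busy and idle periods using scale functions and Palm calculus.

Like [3, 8], we use the Lévy process $x-S_x$, where $S$ is the inverse local time. Let $\kappa$ be the Laplace exponent of $S$, and let $D$ be the first zero of $X$ after time $0$. Splitting at $D$, as is familiar from the diffusion case, reduces the theorem to two equalities:
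$$\kappa(\theta)=\theta\quad\text{(the rate)},\qquad Ee^{-\theta D}=\mu\quad\text{(the prefactor)}.\tag{$*$}$$

The simplification is that **only one of them has to be checked**. They are equivalent by identity (2) below. Optional stopping gives the first in case (ii) and the second in case (i).

| Task | In [3] | Here |
|---|---|---|
| Rate in case (i) | Wiener–Hopf formula for the ladder process | Lemma 1 and (2) |
| Prefactor | Palm calculus and the distributional Little's law of [4] | (2) at $q=\theta$ |
| Value of $\mu$ in case (ii) | An ergodic argument | (2) as $q\downarrow0$ |
| Reversibility of $L$ | Attributed to duality, without details | Proved in Lemma 2 |
| Observed busy period | Scale functions and Palm exchange formulae | Lemma 1 and (2) |

The contribution is this route to the theorem. The individual ingredients are classical. Lemma 1 is standard fluctuation theory [1, Ch. VII]. Identity (2) is the law of the stationary delay of a subordinator [10]. Lemma 2 is the local-time form of the reversibility of stationary regenerative sets [9]. All three are proved here.

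Besides (R) and basic probability, we use only two general facts: reversing the increments of a Lévy process preserves its law, and Laplace functionals determine the law of a random measure.

## 3. Proof

### Optional stopping

**Lemma 1.** *Let $Z\not\equiv0$ be a Lévy process with no positive jumps. Put $\chi(\lambda)=\log Ee^{\lambda Z_1}$ and $\tau_x=\inf\{t\ge0:Z_t>x\}$. Let $\lambda>0$ be such that $q=\chi(\lambda)\ge0$.*

*(a) For $x\ge0$, we have $E[e^{-q\tau_x};\tau_x<\infty]=e^{-\lambda x}$.*

*(b) Suppose $\chi(\gamma)=0$ for some $\gamma>0$. Then $\sup Z$ is exponential with rate $\gamma$, and the time $T=\lim_{x\uparrow\sup Z}\tau_x$ of the supremum satisfies $Ee^{-qT}=\gamma/\lambda$.*

*Proof.* (a) The martingale $e^{\lambda Z_t-qt}$ is bounded up to time $\tau_x$, and $Z_{\tau_x}=x$ when $\tau_x<\infty$. On $\{\tau_x=\infty\}$ the martingale tends to $0$. This is clear if $q>0$; if $q=0$, Jensen's inequality gives $EZ_1<0$, so $Z_t\to-\infty$. Now apply optional stopping.

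(b) The first claim is (a) with $q=0$. Let $x_\varepsilon$ be the largest multiple of $\varepsilon$ strictly below $\sup Z$. Then $x_\varepsilon=n\varepsilon$ exactly when $\tau_{n\varepsilon}<\infty$ and $Z$ afterwards never rises more than $\varepsilon$ above $n\varepsilon$. By the strong Markov property,
$$Ee^{-q\tau_{x_\varepsilon}}=\sum_{n\ge0}e^{-\lambda n\varepsilon}(1-e^{-\gamma\varepsilon})=\frac{1-e^{-\gamma\varepsilon}}{1-e^{-\lambda\varepsilon}}.$$
Let $\varepsilon\downarrow0$. ∎

### Two consequences of stationarity

Put
$$D=\inf\{t>0:X_t=0\},\qquad \sigma_x=\inf\{t\ge0:L[0,t]>x\}.$$
These times are finite, since $Y_t\to-\infty$ makes $0$ recurrent for $X$. By (R), $\sigma_x=D+S_x$, where $S$ is a subordinator independent of $D$. Write $Ee^{-qS_x}=e^{-x\kappa(q)}$. Since $L$ is locally finite, $\kappa(q)>0$ for $q>0$.

On $[0,\infty)$, the measure $L$ is the image of Lebesgue measure under $\sigma$. Stationarity gives $EL(dt)=\mu\,dt$. Hence, for measurable $g\ge0$,
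$$\int_0^\infty Eg(\sigma_x)\,dx=\mu\int_0^\infty g(t)\,dt.\tag{1}$$
Taking $g(t)=e^{-qt}$ shows that $0<\mu<\infty$ and
$$\boxed{\,Ee^{-qD}=\mu\,\kappa(q)/q\,}\qquad(q>0).\tag{2}$$
In particular, the two equalities in $(*)$ are equivalent.

**Lemma 2.** *The law of $L$ is invariant under $t\mapsto-t$.*

*Proof.* If $g\ge0$ has finite integral $I$ over $[0,\infty)$, integrating first in $y$ and then in $x$ gives
$$e^{-I}=1-I+\iint_{0<x<y}g(x)g(y)\,e^{-\int_x^y g}\,dx\,dy.$$
Let $f\ge0$ be continuous with compact support in $(0,\infty)$. Take $g(x)=f(\sigma_x)$, so that $I=\int f\,dL$. The process $\sigma_{x+\cdot}-\sigma_x$ is a copy of $S$ independent of $\sigma_x$. Putting $y=x+z$ and using (1), we get
$$Ee^{-\int f\,dL}=1-\mu\int_{\mathbb R} f+\mu\int_0^\infty\! dz\;E\int_{\mathbb R}f(t)f(t+S_z)\,e^{-\int_0^z f(t+S_u)\,du}\,dt.$$
Both sides are unchanged by translating $f$, so the support of $f$ may lie anywhere in $\mathbb R$.

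In the last term substitute $t\mapsto-t-S_z$ and $u\mapsto z-u$. This replaces $f$ by $f(-\,\cdot)$, and it replaces $(S_u)_{u\le z}$ by $(S_z-S_{(z-u)-})_{u\le z}$, which has the same law. So $L$ and its reflection have the same Laplace functional. ∎

### Proof of the theorem

**Step 1: both equalities in $(*)$ hold.**

*Case (ii).* Since $L[D,D+t]=\sup_{0\le s\le t}(Y_D-Y_{D+s})$, the variable $S_x$ is the first passage time above $x$ of a copy of $-Y$. Lemma 1(a) gives $\kappa(\psi(\lambda))=\lambda$ for all $\lambda>0$. Thus $\kappa=\Phi$ and $\kappa(\theta)=\theta$. Letting $q=\psi(\lambda)\downarrow0$ in (2) gives $\mu=\psi'(0+)$.

*Case (i).* By Lemma 2, $D$ has the same law as $A=\inf\{t>0:X_{-t}=0\}$. The reversed process $Z_t=-Y_{(-t)-}$, $t\ge0$, is a copy of $(Y_t)_{t\ge0}$, and
$$X_{-t}=\sup_{s\ge t}Z_{s-}-Z_{t-}\qquad(t>0).$$
Let $T$ be the time of the supremum of $Z$. Then $Z_{T-}=\sup Z$, while $Z_{t-}<\sup Z$ for $0<t<T$. Hence $A=T$. Lemma 1(b) gives
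$$Ee^{-qD}=\Phi(0)/\Phi(q).$$
At $q=\theta=\psi(1)$ we have $\Phi(q)=1$, so $Ee^{-\theta D}=\mu$. By (2) we also get $\kappa(q)=q/\Phi(q)$, which is the normalisation in [3].

In each case, (2) supplies the other equality in $(*)$.

**Step 2: the law under $P$.**

Put $\Lambda_x=x-S_x$. This Lévy process has no positive jumps. It is not identically zero, since otherwise (2) would force $\mu=1$. Its exponent $\lambda-\kappa(\lambda)$ vanishes at $\theta$. By Lemma 1, $M=\sup\Lambda$ is exponential with rate $\theta$, and it is independent of $D$.

For $a\ge0$ we have, path by path,
$$\inf\{t\ge0:L[0,t]-t>a\}=\inf\{x\ge0:x-\sigma_x>a\}-a.\tag{3}$$
Indeed, if $L[0,t]>a+t$, then every $x\in(a+t,L[0,t])$ has $\sigma_x\le t<x-a$. Conversely, if $\sigma_x<x-a$, then every $t\in(\sigma_x,x-a)$ has $L[0,t]>x>a+t$.

Since $x-\sigma_x=\Lambda_x-D$, Lemma 2 and (3) give
$$Q_0\overset{d}{=}\sup_{t\ge0}\{L[0,t]-t\}=(M-D)^+.$$
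Therefore
$$P(Q_0>a)=P(M>a+D)=e^{-\theta a}Ee^{-\theta D}=\mu e^{-\theta a}.$$

**Step 3: the law under $P_0$.**

This is Step 2 with no delay. The reflection $t\mapsto1-t$ preserves the law of $L$. It therefore preserves that of $(L,K)$, since $K$ is either $L$ or the counting measure of its atoms. It turns $Q$ into
$$Q^*_t=\sup_{s\ge t}\{L[t,s]-(s-t)\}.$$
Each $\rho_x=\inf\{t\ge0:K[0,t]>x\}$ is a finite stopping time at which $X$ vanishes, by right-continuity of $X$. By (R) and (3), $Q^*_{\rho_x}$ is a copy of $M$ independent of $\rho_x$. Hence
$$E\int_{[0,1]}\mathbf 1\{Q_t>a\}\,K(dt)=\int_0^\infty P(\rho_x\le1,\;Q^*_{\rho_x}>a)\,dx=e^{-\theta a}\,EK[0,1].$$
So $P_0(Q_0>a)=e^{-\theta a}$. This completes the proof. ∎

## 4. Observed busy and idle periods

This section is not needed for the theorem. It shows that the same argument recovers Propositions 5 and 6 of [3].

Busy periods are the components of the open set $\{t:Q_{t-}>0\}$. Idle periods are the components of the interior of $\{t:Q_t=0\}$. Let $(-B,R)$ be the period containing $0$.

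Let $\chi(\lambda)=\lambda-\kappa(\lambda)$ be the exponent of $\Lambda$, with $\kappa$ as found in Step 1. It is strictly convex and vanishes at $0$ and $\theta$. So for $\alpha>0$ the equation $\chi(\eta)=\alpha$ has a unique solution $\eta=\eta(\alpha)>\theta$.

**Corollary.** *Let $C$ be the event $\{Q_0>0\}$ or the event $\{Q_0=0\}$. For distinct $\alpha,\beta>0$,*
$$E[e^{-\alpha R-\beta B}\mid C]=\frac{h(\alpha)-h(\beta)}{\alpha-\beta},\tag{4}$$
*where*
$$h(\alpha)=\frac{\theta\alpha}{\eta(\alpha)}\ \text{ if } C=\{Q_0>0\},\qquad h(\alpha)=\frac{\mu\theta}{1-\mu}\,\frac{\chi(\alpha)}{\alpha-\theta}\ \text{ if } C=\{Q_0=0\}.$$
*The second expression is extended by continuity at $\alpha=\theta$.*

*Proof.* By stationarity, $P(B>s,R>t\mid C)=P(B>s+t\mid C)$ for $s,t\ge0$. In particular $B$ and $R$ have the same conditional law. Integrating against $\alpha\beta e^{-\alpha t-\beta s}\,ds\,dt$ gives (4) with $h(\alpha)=\alpha E[e^{-\alpha B}\mid C]$.

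To compute this, put $W_t=L[-t,0]-t$. Then $Q_0=\sup W$ and
$$Q_{(-t)-}=\sup_{s\ge t}W_s-W_t.\tag{5}$$
By Lemma 2 we may compute with $W_t=L[0,t]-t$ instead.

*Busy period ($M>D$).* By (5), $B$ is the first maximiser of the upper semicontinuous function $W$. Letting $a\uparrow M-D$ in (3) gives $B=T-(M-D)$, where $T$ is the time of the supremum of $\Lambda$. Lemma 1 and the strong Markov property at the first passage above $x$ give
$$E[e^{-\alpha T};M>x]=e^{-\eta x}\,\theta/\eta,$$
that is, $E[e^{-\alpha T};M\in dx]=\theta e^{-\eta x}dx$. Using (2) and $\kappa(\eta)=\eta-\alpha$, we obtain
$$E[e^{-\alpha B};M>D]=E\int_D^\infty\theta e^{-\eta x+\alpha(x-D)}dx=\frac{\theta\,Ee^{-\eta D}}{\eta-\alpha}=\frac{\mu\theta}{\eta}.$$

*Idle period ($M<D$).* For $t<D$ the right side of (5) equals $(M-D+t)^+$, so $B=D-M$. By (2),
$$E[e^{-\alpha B};M<D]=\theta\,\frac{Ee^{-\theta D}-Ee^{-\alpha D}}{\alpha-\theta}=\frac{\mu\theta\,\chi(\alpha)}{\alpha(\alpha-\theta)}.$$

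The event $\{M=D\}$ is null. Dividing by $\mu$ and by $1-\mu$, respectively, finishes the proof. ∎

## References

1. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
2. T. Konstantopoulos, A. E. Kyprianou and P. Salminen, On the excursions of reflected local time processes and stochastic fluid queues, arXiv:1006.2120 (2010).
3. T. Konstantopoulos, A. E. Kyprianou, P. Salminen and M. Sirviö, Analysis of stochastic fluid queues driven by local-time processes, *Adv. Appl. Probab.* 40 (2008), 1072–1103. Statement numbers refer to arXiv:0709.1456.
4. T. Konstantopoulos and G. Last, On the dynamics and performance of stochastic fluid systems, *J. Appl. Probab.* 37 (2000), 652–667.
5. M. Kozlova and P. Salminen, Diffusion local time storage, *Stochastic Process. Appl.* 114 (2004), 211–229.
6. P. Mannersalo, I. Norros and P. Salminen, A storage process with local time input, *Queueing Syst.* 46 (2004), 557–577.
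7. P. Salminen, On the distribution of diffusion local time, *Statist. Probab. Lett.* 18 (1993), 219–225.
8. M. Sirviö, *On an inverse subordinator storage*, Helsinki University of Technology, Institute of Mathematics, Report A501, 2006.
9. M. I. Taksar, Regenerative sets on real line, *Séminaire de Probabilités* 14 (1980), 437–474.
10. K. van Harn and F. W. Steutel, Stationarity of delayed subordinators, *Stochastic Models* 17 (2001), 369–374.
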